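# The Neuwirth conjecture holds for generic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a random knot in bridge position bounds essential nonorientable spanning surfaces, with as many distinct slopes as we wish, outside an event of exponentially small probability. In particular it satisfies the Neuwirth conjecture. The same holds when any two tangles are joined by a random braid. We also prove the conjecture for all rational closures of an arbitrary two-string tangle outside two twist families, and for every knot containing certain alternating tangles.

## 1. Introduction

The **Neuwirth conjecture** [N] says that every nontrivial knot $K\subset S^3$ lies on a closed surface whose intersection with the exterior of $K$ is connected, incompressible and $\partial$-incompressible.

A spanning surface of a link is *essential* if the frontier of its regular neighbourhood in the link exterior is incompressible and $\partial$-incompressible. Call a knot *strongly Neuwirth* if it bounds an essential nonorientable spanning surface $F$. Such a knot satisfies the conjecture, using the closed surface $\partial N(F)$.

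### Previous results

Culler and Shalen [CS] found a separating essential surface in every nontrivial knot exterior, without control of its slope or its number of boundary components. The conjecture itself is known for torus and cable knots, for alternating knots [A, MT], and for Ozawa's generalized alternating, adequate and related classes [O1, O2, O3].

Ozawa and Rubinstein [OR] proved it for Montesinos knots, for generalized arborescently alternating knots, and for all but two knots with at most 11 crossings. They also showed that it pulls back under degree-one maps.

They conjectured that every prime non-torus knot is strongly Neuwirth. Dunfield [D] disproved this. The Neuwirth conjecture is recorded as open in September 2026 in [K, Remark 5.19].

All these positive results require a special diagram, surface or map. To my knowledge, none is known to apply to a generic hyperbolic knot.

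### New results

An *$n$-tangle* is a ball containing $n$ disjoint properly embedded arcs, knotted in any way.

**Theorem A.** Fix $n\ge3$, $s\ge1$, and a probability measure $\mu$ on the braid group $B_{2n}$ whose support is symmetric and generates. There are constants $C,c>0$ with the following property.

Let $T_-,T_+$ be any $n$-tangles. Let $K_N$ be the link obtained by joining them with a product of $N$ independent $\mu$-random braids. For all large $N$, conditional on $K_N$ being a knot, with probability at least $1-Ce^{-cN}$ it bounds $s$ essential nonorientable spanning surfaces with distinct boundary slopes.

For trivial tangles this is the standard model of random $n$-bridge presentations. For the simple random walk these links are hyperbolic with probability tending to one [IM]. Thus the Neuwirth conjecture holds generically. So does its strong form, although that form is false in general.

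The next two theorems are deterministic. For a 2-tangle $T$ and a slope $q\in\mathbb Q\cup\{\infty\}$, let $T(q)$ be its closure by two arcs of slope $q$. Write $\Delta(p/q,p'/q')=|pq'-p'q|$.

**Theorem B.** For every 2-tangle $T$ there are slopes $z_1,z_2$ such that every knot $T(q)$ with $\Delta(q,z_1)\ne1$ and $\Delta(q,z_2)\ne1$ is strongly Neuwirth.

Some exceptional twist family is unavoidable, since a rational tangle has a twist family of unknotted closures.

**Theorem C.** Suppose a 2-tangle $T$ has an alternating diagram whose numerator and denominator closures are both reduced knot diagrams. Then every knot containing $T$ is strongly Neuwirth.

For example, $T$ may be any Montesinos tangle $p_1/q_1+p_2/q_2$ with $0<p_i<q_i$ and with $q_1$, $q_2$ and $p_1+p_2$ odd. The rest of the knot is arbitrary.

The conjecture for all knots is not settled here.

### Method

We decompose the knot along spheres. On the parts about which nothing is known, we use oriented surfaces of minimal complexity. We join them to an explicit nonorientable piece by Murasugi sums. The main work, Proposition 3.1, is to force a minimal Seifert surface to contain the polygon needed for the sum.

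## 2. Tools

Spanning surfaces have no closed components. Suppose a sphere meets a spanning surface $F$ in a polygon whose sides are attached alternately to the parts of $F$ in the two complementary balls. Then $F$ is the *Murasugi sum* of its intersections with the two closed balls.

We use four known facts.

**(F1)** An incompressible Seifert surface is essential. We count a disk as essential.

**(F2)** The checkerboard surfaces of a connected reduced alternating diagram are essential [A, MT, O2]. This includes an unknotted band with at least two half twists.

**(F3)** A Murasugi sum of essential spanning surfaces is essential ([O2, Lemma 3.4], extending [G1]).

**(F4)** (Gabai [G2, Corollary 2.4].) Let $M$ be a compact orientable irreducible 3-manifold bounded by tori. Let $\Sigma\subset M$ be a Thurston norm minimizing surface disjoint from one boundary torus. Then $\Sigma$ remains norm minimizing in all but at most one Dehn filling of that torus.

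We apply (F4) to link exteriors in $S^3$, with $\Sigma$ connected and $\chi(\Sigma)<0$. In that setting irreducibility can be dropped. Indeed, $\Sigma$ is incompressible, so splitting spheres can be chosen disjoint from it. Link components split off from $\Sigma$ do not affect the norm of its class and can be ignored.

## 3. Seifert surfaces containing a prescribed polygon

Fix $n\ge3$ and put $I=[0,1]$. Let $S$ be a sphere with points $x_1,\dots,x_{2n}$ in cyclic order on its equator. They divide the equator into arcs
$$a_i=[x_{2i-1},x_{2i}],\qquad b_i=[x_{2i},x_{2i+1}].$$
Put $a=\bigcup a_i$ and $b=\bigcup b_i$. Let $W$ be a hemisphere, regarded as a $2n$-gon.

Tangles $T=(B,t)$ have $\partial B=S$ and endpoints $x_j$. Braids lie in $S\times I$ and are read upwards. The tangle $Tg$ is $T$ with the braid $g$ attached on top.

- $T$ is **admissible** if each arc joins an odd point to an even point, and $t\cup a$ is a single circle. This depends only on how $t$ pairs the endpoints.
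- $T$ is **good** if there is a surface $\Sigma_0\subset B$ with $\partial\Sigma_0=t\cup a$ and $\Sigma_0\cap S=a$, such that $\Sigma_0\cup W$ is an essential spanning surface of $t\cup b$.

Choose disjoint disk neighbourhoods $D_i$ of the arcs $a_i$. Put $c_i=\partial D_i$ and $P=S\setminus\bigcup\operatorname{int}D_i$.

The *curve graph* of $P$ has a vertex for each isotopy class of nontrivial nonperipheral simple closed curves. Edges join disjoint curves. If $n\ge4$, fix curves $e,e'$ at distance at least $6n$. These exist because the graph has no edges when $n=4$ and has infinite diameter when $n\ge5$ [MM]. If $n=3$, omit $e$ and $e'$ throughout.

Let $\mathcal C\subset S\times I$ be the link consisting of
$$e\times\{0\},\qquad c_1\times\{\tfrac12\},\ \dots,\ c_n\times\{\tfrac12\},\qquad e'\times\{1\},$$
and let $k$ be its number of components. These curves bound disjoint level disks. For $m\in\mathbb Z^k$, let $\psi(m)$ be the pure braid obtained by putting $m_j$ full twists in the strands through the $j$th disk.

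**Proposition 3.1.** If $T$ is admissible and $m$ is uniformly distributed in $\{1,\dots,M\}^k$, then $T\psi(m)$ is good with probability at least $1-k/M$.

The bound does not depend on $T$. The idea of minimizing a Seifert surface in the complement of twisting circles and then applying (F4) comes from Scharlemann and Thompson [ST].

### 3.1. A splitting lemma

A *surface over $P$* is a compact oriented surface, possibly empty, with no disk or sphere components, together with a map to $P$. We require each boundary circle to map homeomorphically to a nontrivial simple closed curve. Sums of oriented curves are taken up to isotopy, with reversal of orientation as negation.

**Lemma 3.2.** Let $G\subset P\times I$ be a connected, oriented, properly embedded surface, disjoint from $\partial P\times I$ and from $\mathcal C$. Suppose $\partial G$ is nonempty and all its circles are nontrivial in $P$. Then there are surfaces $G^-,G^+$ over $P$ such that:

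1. $\partial G^-$ consists of $\partial G\cap(P\times0)$ and some additional peripheral circles;
2. $\partial G^+$ consists of $\partial G\cap(P\times1)$ and some additional peripheral circles;
3. the additional circles in (1) and (2) together sum to zero;
4. $\chi(G^-)+\chi(G^+)\ge\chi(G)$.

*Proof.* Suppose first that $-\chi(G)\ge2n-4$. Since $S\times I$ is simply connected, $G$ separates it. Let $U$ be the closure of one side. Each $D_i\times I$ lies in $U$ or misses $U$.

Take $G^-=U\cap(P\times0)$ and $G^+=U\cap(P\times1)$, oriented to agree with $\partial G$. Their additional boundary circles are the $c_i$ with $D_i\times I\subset U$, with opposite orientations. Each of $G^\pm$ is a subsurface of $P$ bounded by nontrivial curves, so $\chi(G^\pm)\ge\chi(P)=2-n$. This gives (4).

Now suppose $-\chi(G)\le2n-5$. Make the height function on $G$ Morse, with distinct critical values. We claim that some regular level contains only curves that are trivial or peripheral in $P$. For $n=3$ this is automatic. For $n\ge4$ we argue as in [H].

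Suppose there is no such level. The curves just below and just above a critical level can be made disjoint in $P$. The curves at levels $0$ and $1$ miss $e$ and $e'$ respectively. So the level curves supply a path from $e$ to $e'$ in the curve graph.

These curves are disjoint and nontrivial on $G$, so they fall into at most $\max(1,3|\chi(G)|)\le6n-15$ isotopy classes. Hence $d(e,e')<6n$, a contradiction.

At a level given by the claim, surger $G$ along the trivial circles, mapping the new disks into $P$. Each surgery raises $\chi$ by two and adds at most one component. We may therefore discard all closed components and still have Euler characteristic at least $\chi(G)$.

Cut along the remaining peripheral circles of that level. Let $G^-$ and $G^+$ be the lower and upper parts. No component is a disk, because all boundary circles are nontrivial in $P$. ∎

### 3.2. Proof of Proposition 3.1

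Write $S^3=B\cup(S\times I)\cup B'$. Push $W\times1$ into $B'$, keeping $a\times1$ fixed. This gives a disk $W'$ with boundary $(a\times1)\cup b'$, where $b'$ is a pushed-in copy of $b$.

Let $L$ be the link formed by $t$, the vertical strands and $b'$. By admissibility we can orient $L$ so that the vertical strands alternate in direction. Every component of $\mathcal C$ then has linking number zero with $L$. So $L$ has Seifert surfaces disjoint from $\mathcal C$. Choose one, $\Sigma$, with maximal Euler characteristic.

In Steps 1–3 we replace $\Sigma$ by another maximal one of the form $\Sigma_0\cup(a\times I)\cup W'$.

**Step 1: position.** The surface $\Sigma$ meets $D_i\times\frac12$ in some circles and one arc, which joins the two points of $L$. The boundary of a thin neighbourhood of this arc in the disk misses $\Sigma$. It is isotopic to $c_i\times\frac12$ in the complement of $L$ and the rest of $\mathcal C$. Expanding this neighbourhood by an ambient isotopy, we arrange that
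$$\Sigma\cap(D_i\times I)=a_i\times I .$$

Next remove the circles of $\Sigma\cap(P\times\{0,1\})$ that are trivial in $P$. To do so, surger along innermost disks and discard closed components. This does not decrease $\chi$.

Let $\Sigma_B$, $\Sigma_P$ and $\Sigma_{B'}$ be the parts of $\Sigma$ in $B$, $P\times I$ and $B'$. Then
$$\chi(\Sigma)=\chi(\Sigma_B)+\chi(\Sigma_P)+\chi(\Sigma_{B'})-n. \tag{1}$$

A nontrivial simple closed curve in $P$ separates the $a_i$ into two nonempty sets. Since $t\cup a$ is connected, some arc of $t$ joins the two sets. The curve is therefore nonzero in $H_1(B\setminus t)$, and likewise in $H_1(B'\setminus b')$. So no component of $\Sigma_B$ or $\Sigma_{B'}$ disjoint from $L$ is a disk.

Let $\gamma$ be the union of the boundary circles of $\Sigma_B$ in $P\times0$, with the boundary orientation. Choose a pants decomposition of $P$ such that every circle of $\gamma$ is parallel to a cuff. We count the $c_i$ as cuffs.

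A *chain* will mean an integer combination $y$ of these pairs of pants and the disks $D_i$. Write $|y|$ for the sum of the absolute values of its coefficients.

**Step 2: there is a chain $y$ with**
$$\partial y=-\gamma,\qquad |y|\le1-\chi(\Sigma_P)-\chi(\Sigma_{B'}). \tag{2}$$

Apply Lemma 3.2 to every component of $\Sigma_P$, and let $G^\pm$ now denote the unions of the resulting surfaces. Then $\partial G^-=-\gamma+\kappa$, where $\kappa$ is a sum of peripheral curves.

Homotope the boundary of $G^-$ onto the cuffs. Let $y_0$ be the chain whose coefficient on each pair of pants is the degree of $G^-$ over it. Then $\partial y_0=-\gamma+\kappa$, and
$$|y_0|\le-\chi(G^-). \tag{3}$$

To see (3), give $P$ a hyperbolic metric with geodesic cuffs. Annuli and closed components have degree zero. Straighten every other component to a pleated surface. The total area is at most $-2\pi\chi(G^-)$, while each pair of pants has area $2\pi$.

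Now glue $G^+$ to $\Sigma_{B'}$ along their common circles. The result is an abstract oriented surface $V$ mapped into $B'$. Its boundary consists of the circle $(a\times1)\cup b'$ and peripheral circles with sum $-\kappa$. For each component of $V$ we choose a chain whose boundary is the sum of its peripheral circles.

- Let $V_0$ be the component containing $b'$, and suppose it has $h$ peripheral boundary circles. Then $\chi(V_0)\le1-h$. Use one term $\pm D_i$ for each circle. This chain has size at most $1-\chi(V_0)$.

- Any other component $V_1$ maps into $B'\setminus b'$ and has $\chi(V_1)\le0$. The only relation among the $c_i$ in $H_1(B'\setminus b')$ is $\sum c_i=0$. So $\partial V_1=d\sum c_i$ for some integer $d$. Use the chain $dP$, which has size $(n-2)|d|$. If $d\ne0$, then $V_1$ has at least $n|d|$ boundary circles, so $-\chi(V_1)\ge n|d|-2\ge(n-2)|d|$. In all cases the size is at most $-\chi(V_1)$.

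The sum $y_1$ of these chains satisfies $\partial y_1=-\kappa$ and
$$|y_1|\le1-\chi(G^+)-\chi(\Sigma_{B'}).$$
By (3) and Lemma 3.2(4), the chain $y=y_0+y_1$ satisfies (2).

**Step 3: rebuilding the surface.** Choose disjoint annuli $A\subset P$, one around each cuff, which together contain $\gamma$. Identify the pairs of pants and the $D_i$ with the complementary regions of these annuli in $S$.

Start with $\Sigma_B\cup(a\times[0,\frac14])$. At distinct heights in $(0,\frac14)$, add horizontal copies of the regions, with the multiplicities and orientations given by $y$.

Each copy of $D_i$ meets the strip over $a_i$ in a ribbon arc. Resolve it by oriented cut-and-paste. Adding a disk and resolving lowers $\chi$ by one. Adding a pair of pants also lowers $\chi$ by one.

The free boundary circles now lie on the boundaries of the solid tori $A\times[0,\frac14]$. On each torus they are parallel, and they sum to zero because $\partial y=-\gamma$. Join them in oppositely oriented pairs by disjoint annuli inside the solid torus.

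Any closed component is built from pieces with $\chi\le0$, by Step 1. Discard such components. Push the result down into $B$ by an isotopy preserving $L$. We obtain a connected oriented surface $\Sigma_0\subset B$ with
$$\partial\Sigma_0=t\cup a,\qquad \Sigma_0\cap S=a,\qquad \chi(\Sigma_0)\ge\chi(\Sigma_B)-|y|.$$

Put $\Sigma'=\Sigma_0\cup(a\times I)\cup W'$. This is a connected Seifert surface for $L$, disjoint from $P\times I$ and hence from $\mathcal C$. By (1) and (2),
$$\chi(\Sigma')=\chi(\Sigma_0)+1-n\ge\chi(\Sigma).$$
So $\Sigma'$ also has maximal Euler characteristic. Moreover $\chi(\Sigma')\le2-n<0$.

**Step 4: filling.** The surface $\Sigma'$ is norm minimizing in the exterior of $L\cup\mathcal C$. Indeed, take any homologous surface. Cap its trivial boundary circles, join oppositely oriented adjacent boundary circles by annuli, and discard closed components. This does not increase its norm, and it produces a Seifert surface for $L$ disjoint from $\mathcal C$.

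Fill the components of $\mathcal C$ one at a time, using the slope that inserts $m_j$ full twists at the $j$th step. Every intermediate manifold is a link exterior in $S^3$. By (F4), if $\Sigma'$ is still norm minimizing before step $j$, then at most one value of $m_j$ destroys this property. So with probability at least $1-k/M$, it is norm minimizing at the end. It is then incompressible, and essential by (F1).

Since $\Sigma'$ misses $P\times I$, we may push $\mathcal C$ into the interior of the ball $B\cup(S\times I)$. The fillings turn the tangle in this ball into $T\psi(m)$, and they leave $B'$ and $W'$ unchanged. Hence $T\psi(m)$ is good. ∎

## 4. Joining two good tangles

Let $\alpha$ be the pure braid with one negative full twist about each $a_i$. Let $\beta$ be the pure braid with one positive full twist about each $b_i$. Let $\sigma_2$ be the positive half twist about $b_1$. Put
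$$\rho=\sigma_2\beta(\alpha\beta)^s .$$
Its permutation is the transposition $(2\,3)$.

Call a tangle lying above a level sphere good, or admissible, if its reflection in that sphere is.

**Lemma 4.1.** If a knot $K$ is obtained by joining two good tangles with $\rho$, then $K$ bounds $s$ essential nonorientable spanning surfaces with distinct slopes.

*Proof.* Draw braids on the annulus $\partial W\times I$. It is divided into columns over the arcs $a_i$ and $b_i$. In $\rho$, all crossings in $b$-columns are positive and all crossings in $a$-columns are negative.

Let $w$ be $\beta(\alpha\beta)^j$ or $\sigma_2\beta(\alpha\beta)^j$, with $j\ge0$. Closing $w$ by the arcs $a$ at both ends gives a connected alternating diagram on the sphere $\partial(W\times I)$. Let $H(w)$ be the checkerboard surface containing the two end copies of $W$ and the regions in the $b$-columns.

Its Tait graph consists of $n$ paths between the two end vertices, together with edges joining adjacent paths. This graph has no loops or bridges, so the diagram is reduced.

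Similarly, closing $\alpha$ by the arcs $b$ gives a reduced alternating pretzel diagram. Let $H(\alpha)$ be its checkerboard surface containing the end copies of $W$ and the $a$-columns. All these surfaces are essential by (F2).

For $0\le j\le s$, cut $\rho$ just before and just after each of its first $j$ factors $\alpha$. Stack the surfaces $H(w)$ of the resulting subwords. At the two ends attach the surfaces supplied by goodness. Consecutive pieces share a copy of $W$, to which one is attached along $a$ and the other along $b$. The result $F_j$ spans $K$ and is an iterated Murasugi sum. It is essential by (F3).

The surfaces $F_j$ and $F_{j+1}$ differ only near one factor $\alpha$. Along its $2n$ crossings they follow opposite checkerboard colours. The half turns of the framing at the two new polygons cancel. Each crossing contributes $\pm2$ to the difference between the two checkerboard framings, and all signs agree because the diagram alternates.

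So the slopes of $F_0,\dots,F_s$ form an arithmetic progression with difference $\pm4n$. An orientable spanning surface has slope zero. Hence at least $s$ of the $F_j$ are nonorientable. ∎

**Lemma 4.2.** There are admissible pairings $\mathcal M_-,\mathcal M_+$ of the points $x_j$ which form a single circle when joined through the transposition $(2\,3)$.

*Proof.* Let $\pi$ be the $n$-cycle $(1\,3\,2\,4\cdots n)$, so that $\pi^2(1)=2$. Let $\mathcal M_-$ pair $x_{2i}$ with $x_{2\pi(i)-1}$. Let $\mathcal M_+$ pair $x_{2i}$ with $x_{2\pi^{-1}(i)-1}$. Both are admissible. When they are joined directly, the circles correspond to the cycles of $\pi^2$.

If $n$ is even there are two circles. One contains $x_2$ and the other contains $x_3$, so the transposition merges them.

If $n$ is odd there is one circle. It passes through $x_2$ and $x_3$ in opposite directions, so the transposition leaves it a single circle. ∎

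## 5. Proof of Theorem A

**The block.** Put $M=16k$. Choose a finite set $\mathcal U\subset B_{2n}$ containing one braid for each permutation. For $u\in\mathcal U$ and $m_u,m'_u\in\{1,\dots,M\}^k$, form the pure braid
$$u\,\psi(m_u)\,\rho\,\psi(m'_u)^{-1}\rho^{-1}u^{-1}. \tag{4}$$
A *block* is the product of the braids (4) over all $u\in\mathcal U$, in a fixed order. Let $\nu$ be the distribution of a block whose parameters are independent and uniform.

Products of an even number of elements of $\operatorname{supp}\mu$ form a subgroup of index at most two. The only index-two subgroup of $B_{2n}$ consists of the braids of even exponent sum, and it contains all pure braids. So every block is such a product.

There are finitely many blocks, and words can be padded with $gg^{-1}$. Hence there are $\ell$ and $\delta>0$ with
$$\mu^{*\ell}\ge\delta\nu .$$

We can therefore sample the walk in groups of $\ell$ steps as follows. Independently, each group is *marked* with probability $\delta$. The product of a marked group is a $\nu$-random block. The product of an unmarked group is drawn from the normalized remainder of $\mu^{*\ell}$. The number $r$ of marked groups is binomial with parameters $\lfloor N/\ell\rfloor$ and $\delta$.

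**Choosing a site in each block.** Condition on which groups are marked, on the products of the unmarked groups, and on the leftover steps. Blocks are pure, so this determines whether $K_N$ is a knot. Suppose it is.

At a marked block, the parts of $K_N$ below and above define two pairings of the $x_j$ whose union is a single circle. Any two such ordered pairs of pairings differ by a permutation of the points. So by Lemma 4.2 there is a $u$ for which, in the factor (4), the tangle below $\psi(m_u)$ and the tangle above $\psi(m'_u)^{-1}$ are both admissible. This choice does not depend on any block parameters.

Choose such a $u$ in each marked block, and condition also on the parameters of all other factors. From bottom to top, the remaining independent uniform variables are
$$m^{(1)},\ m'^{(1)},\ \dots,\ m^{(r)},\ m'^{(r)}.$$

**The estimate.** Let $E_i$ be the event that the tangle below the $i$th chosen copy of $\rho$ is not good. It depends only on $m^{(i)}$ and the earlier variables. By Proposition 3.1, its probability given the earlier variables is at most $1/16$.

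So any specified $j$ of these events occur together with probability at most $16^{-j}$. The probability that at least $r/2$ of them occur is therefore at most
$$2^r\cdot16^{-r/2}=2^{-r}.$$

Reflection in a level sphere takes $\psi(m')^{-1}$ to $\psi(m')$. Reading the variables from top to bottom gives the same bound for the tangles above the chosen copies of $\rho$.

Outside these two events, some chosen copy of $\rho$ has good tangles on both sides, and Lemma 4.1 applies. So the probability that $K_N$ is a knot for which the conclusion fails is at most
$$\mathbb E\,[\,2\cdot2^{-r}\,]=2\left(1-\tfrac\delta2\right)^{\lfloor N/\ell\rfloor}.$$

**Conditioning on being a knot.** The induced walk on the symmetric group equidistributes, either on the whole group or alternately on the two cosets of the alternating group. Both cosets contain permutations that give a knot, since exchanging the two ends of one arc of $T_+$ preserves the number of components.

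So the probability that $K_N$ is a knot is bounded below for large $N$, uniformly in $T_\pm$. Dividing by this bound proves the theorem. ∎

## 6. Two-string tangles

On a sphere with four marked points, a slope is represented by two disjoint arcs joining the points in pairs. Its *type* is the resulting pairing. We use these standard facts.

- Two slopes have the same type exactly when $\Delta$ is even.
- Slopes with $\Delta=1$ are *adjacent* in the Farey graph. Their four arcs divide the sphere into two squares.
- $T(q)$ is a knot exactly when the type of $q$ differs from the pairing defined by $T$.

Let $T=(B,t)$, and fix a type $\tau$ different from the pairing of $T$. Orient $t$ so that points paired by $\tau$ have the same sign. Every slope $r$ not of type $\tau$ then joins points of opposite sign, so $t\cup r$ is an oriented link.

Let $f(r)$ be the minimum of $-\chi(\Sigma)$ over Seifert surfaces $\Sigma\subset B$ for $t\cup r$ with $\Sigma\cap\partial B=r$.

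Such surfaces exist. The class in $H^1(B\setminus t)$ taking each oriented meridian to $1$ restricts on the punctured sphere to the class dual to $r$. So it is represented by a map to $S^1$ with a regular fibre of the required form. Also $f\ge-2$, since $t\cup r$ has at most two components.

**Lemma 6.1.** Let $r,r'$ be adjacent slopes, neither of type $\tau$, with $f(r)\le f(r')$. Let $\Sigma$ realize $f(r)$, and let $Q$ be either square bounded by $r\cup r'$. Then $\Sigma\cup Q$ is an essential spanning surface of $T(r')$.

*Proof.* Let $Q'$ be the other square. The signs of the corners alternate, so $\Sigma\cup Q$ and $\Sigma\cup Q'$ are both Seifert surfaces for $t\cup r'$. Each has $-\chi=f(r)+1$.

Let $Y$ be $B$ cut along $\Sigma$. The result of cutting $S^3$ along $\Sigma\cup Q$ is $Y$ with a ball attached along $Q'$. It is therefore homeomorphic to $Y$, with $Q'$ taking the place of the outer side of $Q$. Under this identification, the two sides of $\Sigma\cup Q$ become copies of $\Sigma\cup Q$ and $\Sigma\cup Q'$ in $\partial Y$.

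So if $\Sigma\cup Q$ compresses in $S^3$, then one of these two surfaces compresses inside $B$. Compress it, and discard a closed component if one appears; such a component has positive genus. Push the result off $\partial B$ except along $r'$. This gives $f(r')\le f(r)-1$, a contradiction. Now apply (F1). ∎

### Proof of Theorem B

There are two types $\tau$ that give knots. For each, choose a slope $z$ minimizing $f$. These are $z_1$ and $z_2$. Let $q$ have type $\tau$, and suppose it is not adjacent to the corresponding $z$.

The slopes not of type $\tau$ span a connected subgraph of the Farey graph. Indeed, a path through a vertex of type $\tau$ can be rerouted along the line of its neighbours. Take a shortest path in this subgraph from $z$ to a neighbour of $q$, and append $q$:
$$z=r_0,\ r_1,\ \dots,\ r_l=q,\qquad l\ge2.$$

Put $p_i=\Delta(r_{i-1},r_{i+1})$. For $i<l-1$, the slopes $r_{i-1}$ and $r_{i+1}$ are distinct and of the same type, so $p_i\ge2$. The slope $r_{l-2}$ is neither of type $\tau$ nor adjacent to $q$, so $p_{l-1}$ is odd and at least $3$.

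We now use the plumbing construction of Hatcher and Thurston [HT]. Choose a square $Q_1$ bounded by $r_0\cup r_1$. Performing $p_i$ half twists about one arc of $r_i$, in the appropriate direction, carries $r_{i-1}$ to $r_{i+1}$. Let $Q_{i+1}$ be the image of $Q_i$.

Let $\Sigma$ realize $f(z)$, attach a collar $\partial B\times[1,l]$ to $B$, and put
$$F=\Sigma\ \cup\ \bigcup_{i=1}^{l}(Q_i\times\{i\})\ \cup\ \bigcup_{i=1}^{l-1}(r_i\times[i,i+1]).$$

This surface spans $T(q)$. It is an iterated Murasugi sum of $\Sigma\cup Q_1$ and unknotted bands with $p_1,\dots,p_{l-1}$ half twists. It is essential by Lemma 6.1, (F2) and (F3). The last band is a Möbius band, so $F$ is nonorientable. ∎

### Proof of Theorem C

Write $K=T\cup T'$. The two closures of the given diagram correspond to adjacent slopes $r,r'$. Both closures are knots, so the pairing $\tau$ of $T$ is the third type. That is, $T$ joins opposite corners of a square $Q$ bounded by $r\cup r'$.

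Since $K$ is a knot, the pairing of $T'$ is not $\tau$. Define $f$ using $T'$ and $\tau$, and name the two slopes so that $f(r)\le f(r')$. Lemma 6.1 gives a surface $\Sigma$ in the ball of $T'$, meeting the sphere in $r$, such that $\Sigma\cup Q$ is essential.

Let $H$ be the checkerboard surface of the diagram of $T$ that meets the sphere in $r'$. Then $H\cup Q$ is a checkerboard surface of the reduced alternating diagram of $T(r)$. It is essential by (F2).

It is also nonorientable. An orientation would give the corners of $Q$ alternating signs, and each arc of $T$ would have to join corners of opposite sign. But these arcs join opposite corners, which have the same sign.

By (F3), the Murasugi sum $\Sigma\cup Q\cup H$ is an essential nonorientable spanning surface of $K$. ∎
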